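\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\ut{{\upharpoonright}}
\def\IN{{\mathbb N}}

\title{Halting Sums versus Superspeedability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real number is speedable if some algorithm approximating it from below
infinitely often covers a fixed fraction of the remaining distance in one step.
It is superspeedable if a single algorithm achieves fractions arbitrarily close
to~$1$. H\"olzl, Janicki, Merkle, and Stephan answered a question of Barmpalias
by separating these notions. We give a short proof without a priority
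construction: the sum of $4^{-|p|}$ over the halting programs~$p$ of the usual
optimal plain machine is speedable and is not superspeedable, and both facts
follow from the same counting lemma. Recoding the digits of this sum yields an
example that is not immune, as in the original theorem. By another counting
argument we reprove that a superspeedable number can be Schnorr random, and
show that it can even be computably random.

\medskip\noindent\textbf{Keywords and phrases:} left-computable numbers,
speedability, superspeedability, optimal machines, computable randomness
\end{abstract}

\section{Introduction}

Many objects of computability theory can be approximated by an algorithm even
though the error of the approximation cannot be effectively bounded. The
best-known example is Chaitin's~$\Omega$, which is obtained by running all
programs of an optimal prefix-free machine and adding a weight for each one
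that halts. Such a sum converges slowly because short programs keep halting
after unexpectedly long times. In this article we use this phenomenon to
distinguish two senses in which an approximation may occasionally be fast.

\begin{definition}
A \emph{left-approximation} of a real number~$x$ is a computable, strictly
increasing sequence $(x_s)_s$ of rationals with limit~$x$. Numbers that have one
are \emph{left-computable}. The \emph{speed quotients} of $(x_s)_s$ are the
numbers
\[
\rho(s):=\frac{x_{s+1}-x_s}{x-x_s}=1-\frac{x-x_{s+1}}{x-x_s}.
\]
\end{definition}

\begin{definition}[Merkle, Titov~\cite{MT20}; H\"olzl, Janicki, Merkle,
Stephan~\cite{HJMS24}]
A number is \emph{speedable} if one of its left-approximations satisfies
$\limsup_s\rho(s)>0$. It is \emph{superspeedable} if one of them satisfies
$\limsup_s\rho(s)=1$.
\end{definition}

Merkle and Titov~\cite{MT20} proved that speedable numbers are never
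Martin-L\"of random, while H\"olzl and Janicki~\cite{HJ23} found a
left-computable number with neither property. Merkle and Titov also proved that
for a speedable number the limit superior can be pushed above any prescribed
constant below~$1$ by changing the approximation. Barmpalias asked whether the
value~$1$ itself can always be attained (see~\cite{HJMS24}). For approximations
of bounded variation the corresponding question has a positive answer, by recent
work of Barmpalias, Fang, Merkle, and Titov~\cite{BFMT26}.

For left-approximations, H\"olzl, Janicki, Merkle, and Stephan~\cite{HJMS24}
showed that the answer is negative. Their proof, the only earlier one we know of,
has two parts. They first show that all left-computable numbers which are not
immune are speedable. They then build such a number in stages, reserving
infinitely many bits for each potential approximation. These bits are set in
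response to that approximation and reset whenever a bit of higher priority is
set.

We replace both parts by one lemma about the sum $\sum_p4^{-|p|}$ over the
halting programs of an optimal plain machine. The first $n$ base-$4$ digits of
the partial sums change only $O(2^n)$ times, so the stage at which they settle
has a description of length $n+O(1)$. Hence a program of length $n+O(1)$ halts
after this stage, even if we first wait for a computable amount of time. Its
contribution is large enough to make the sum speedable, and it arrives late
enough to prevent superspeedability. Sections~\ref{sec:lemma}
and~\ref{sec:main} contain the complete proof, including non-immunity. The only
fact about machines that it uses is that an optimal one exists.

The ingredients have a history. For prefix-free machines, sums of the form
$\sum_p2^{-|p|/T}$ were introduced by Tadaki~\cite{Tad02}. For computable
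$T\in(0,1)$ their first $n$ bits have prefix-free complexity $Tn+O(1)$; see
Tadaki~\cite{Tad13}, and Calude, Hay, and Stephan~\cite{CHS11} for
left-computable numbers of this complexity. Our lemma is an elementary
counterpart of these estimates for plain machines, and its last step is
Chaitin's~\cite{Cha75} device of printing a word that has not yet been output.
As in~\cite{HJMS24}, superspeedability fails because the errors of an
approximation cannot skip arbitrarily many orders of magnitude, and immunity
fails because of ones on an arithmetic progression. We are not aware of an
earlier use of such sums to separate the two notions.

The authors of~\cite{HJMS24} also obtain a superspeedable Schnorr random number,
by distributing the bits of~$\Omega$ over a dense simple set. In
Section~\ref{sec:random}, which is independent of the separation, we give a
short proof of a stronger statement, again by counting the changes of a prefix.

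\section{Halting versus settling}\label{sec:lemma}

A \emph{machine} is a partial computable function from binary words to binary
words; its domain need not be prefix-free. A machine~$U$ is \emph{optimal} if
for every machine~$M$ there is a constant~$d$ such that, whenever $M(w)$ is
defined, $M(w)=U(p)$ for some~$p$ with $|p|\le|w|+d$. Fix any optimal~$U$ that is
undefined on the empty word. For instance, let $U(1^e0w):=M_e(w)$, where
$(M_e)_e$ is an effective list of all machines.

Let $p_0,p_1,\dots$ be a computable enumeration without repetitions of the domain
of~$U$, and put
\[
\alpha_s:=\sum_{i<s}4^{-|p_i|}<\sum_{k\ge1}2^k4^{-k}=1 .
\]
Let $A[s]\in\{0,1,2,3\}^\IN$ be the terminating base-$4$ expansion
of~$\alpha_s$, padded with zeros, and write $A[s]\ut n$ for its first $n$ digits.
The sequences $A[s]$ increase lexicographically, so they converge digit by digit
to a sequence~$A$. Let $\theta(n)$ be the least stage from which on
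$A[s]\ut n=A\ut n$.

\begin{lemma}\label{lem:late}
For every computable $f\colon\IN\to\IN$ there is a constant~$c$ such that for
every~$n$ there is an $i\ge f(\theta(n))$ with $|p_i|\le n+c$.
\end{lemma}

\begin{proof}
Read as an integer in base~$4$, the word $A[s]\ut n$ is
\[
\lfloor4^n\alpha_s\rfloor
=\sum_{i<s,\ |p_i|\le n}4^{n-|p_i|}
+\Biggl\lfloor\,\sum_{i<s,\ |p_i|>n}4^{n-|p_i|}\Biggr\rfloor .
\]
As $s$ grows, the first term changes fewer than $2^{n+1}$ times. The second is a
nondecreasing natural number bounded by $\sum_{k>n}2^k4^{n-k}=2^n$. So the total
number~$m_n$ of changes of $A[s]\ut n$ is less than $2^{n+2}$.

Consider the machine that reads an input of length $n+2$ as a binary number~$m$,
searches for the least stage~$s$ by which the first $n$ digits have changed
$m$~times, and outputs the first word outside $\{U(p_i)\colon i<f(s)\}$. Given
$m_n$, padded with leading zeros to length $n+2$, it finds $s=\theta(n)$. By
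optimality its output equals some $U(p_i)$ with $|p_i|\le n+2+d$, where $d$ is
independent of~$n$. By the choice of the output, $i\ge f(\theta(n))$.
\end{proof}

\section{Speedability versus superspeedability}\label{sec:main}

For a digit sequence $D$ and a base~$b$, write
$(0.D)_b:=\sum_{j\ge0}D(j)\,b^{-(j+1)}$. Thus $(0.A)_4=\sum_i4^{-|p_i|}$, and the
case $b=4$ of the next theorem already answers Barmpalias' question. We allow
larger bases in order to obtain non-immunity afterwards.

\begin{theorem}\label{thm:main}
For every integer $b\ge4$, the number $x:=(0.A)_b$ is speedable but not
superspeedable.
\end{theorem}

\begin{proof}
Let $x_s:=(0.A[s])_b$. Adding $4^{-|p_i|}$ to~$\alpha_i$ makes the word formed by
the first $|p_i|$ digits lexicographically larger and leaves all later digits
unchanged. This and the definition of~$\theta$ give
\begin{equation}\label{eq:basic}
x_{i+1}-x_i\ge b^{-|p_i|}
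\qquad\text{and}\qquad
x-x_{\theta(n)}\le b^{-n}
\end{equation}
for all $i$ and~$n$. As $x_s\to x$, the sequence $(x_s)_s$ is a
left-approximation of~$x$.

To see that $x$ is speedable, apply Lemma~\ref{lem:late} to the identity
function. For each~$n$ it provides an $i\ge\theta(n)$ for which,
by~\eqref{eq:basic},
\[
\frac{x_{i+1}-x_i}{x-x_i}\ge\frac{b^{-n-c}}{b^{-n}}=b^{-c}.
\]
Since $0<x-x_i\le b^{-n}$, infinitely many different~$i$ arise in this way.

To see that $x$ is not superspeedable, let $(y_t)_t$ be any left-approximation
of~$x$. Given~$s$, we can search for $g(s)$ and $f(s)$ with
$x_s\le y_{g(s)}\le x_{f(s)}$. Apply Lemma~\ref{lem:late} to this computable
function~$f$. Together with~\eqref{eq:basic}, it gives a constant~$c$ such that,
for all~$n$,
\begin{equation}\label{eq:scales}
b^{-n-c}\le x-x_{f(\theta(n))}\le x-y_{g(\theta(n))}\le x-x_{\theta(n)}\le b^{-n}.
\end{equation}
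For any $t$ with $x-y_t\le1$, choose $n$ with $b^{-n}<x-y_t\le b^{-n+1}$. The
upper bound in~\eqref{eq:scales} shows that $g(\theta(n))\ge t+1$, and so the
lower bound gives
\[
x-y_{t+1}\ge b^{-n-c}\ge b^{-c-1}(x-y_t).
\]
Hence almost all speed quotients of $(y_t)_t$ are at most $1-b^{-c-1}$.
\end{proof}

A set $S\subseteq\IN$ is \emph{immune} if it is infinite while all its computably
enumerable subsets are finite. A number in $[0,1]$ is \emph{immune} if it equals
$\sum_{j\in S}2^{-(j+1)}$ for such a set. We now recover Theorem~8 and
Corollary~9 of~\cite{HJMS24}.

\begin{corollary}[H\"olzl, Janicki, Merkle, Stephan]
Some left-computable number in $[0,1]$ is speedable, not superspeedable, and not
immune.
\end{corollary}

\begin{proof}
Take $(0.A)_8+4/7$. Translation by a rational preserves speed quotients, so by
Theorem~\ref{thm:main} this number is speedable and not superspeedable. Since
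$4/7=(0.444\ldots)_8$, its octal digits are the numbers $A(j)+4\in\{4,5,6,7\}$.
Thus the unique infinite set representing it in binary contains all multiples
of~$3$.
\end{proof}

\section{Superspeedability versus computable randomness}\label{sec:random}

We first observe that an approximation witnesses superspeedability as soon as
its terms fit into very few short intervals.

\begin{proposition}\label{prop:cover}
Let $(y_t)_t$ be a left-approximation of a number~$z$ that is not superspeedable.
Then there is a $q>0$ such that, whenever $N$ intervals of length~$\delta$ cover
all the~$y_t$, we have $\delta\ge q^N(z-y_0)$.
\end{proposition}

\begin{proof}
By assumption there is a $q\in(0,1/2)$ with $z-y_{t+1}\ge2q(z-y_t)$ for all~$t$.
Let $u_0:=y_0$, and let $u_{j+1}$ be the first term with
$z-u_{j+1}\le(z-u_j)/2$. Looking at the term just before it, we get
$z-u_{j+1}\ge q(z-u_j)$. Therefore
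\[
u_{j+1}-u_j\ge(z-u_j)/2\ge q^{j+1}(z-y_0).
\]
The claim follows because two of $u_0,\dots,u_N$ lie in the same interval.
\end{proof}

A \emph{supermartingale} is a function~$d$ from binary words to nonnegative
rationals with $2d(\sigma)\ge d(\sigma0)+d(\sigma1)$ for all~$\sigma$. It is a
\emph{martingale} if equality always holds. A binary sequence, or the number it
represents, is \emph{computably random} if every computable martingale is bounded
on its prefixes. Every computably random number is Schnorr random; see, for
instance, Downey and Hirschfeldt~\cite[Section~7.1]{DH10}. So the following
theorem implies Theorem~21 of~\cite{HJMS24}.

\begin{theorem}\label{thm:random}
Some superspeedable number is computably random.
\end{theorem}

The construction is a standard one, namely the leftmost path on which a weighted
sum of martingales with delayed starts stays small; compare Merkle~\cite{Mer08}
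and Nies~\cite[Section~7.4]{Nie09}. What we add is the application of
Proposition~\ref{prop:cover}.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $(\varphi_e)_e$ be an effective list of all partial computable functions from
binary words to positive rationals. Let $\ell_e[s]$ be the largest power of two
$\ell\le s$ such that $\varphi_e$ converges within $s$ steps on all words of
length at most~$\ell$ and satisfies the martingale equation at all words of
length less than~$\ell$. If there is none, let $\ell_e[s]:=0$.

\medskip\noindent\emph{Construction.}
Put $d[s]:=\sum_e2^{-(e+1)}d_e[s]$, where
\[
d_e[s](\sigma):=
\begin{cases}
1&\text{if }|\sigma|\le2^e,\\
\varphi_e(\sigma)/\varphi_e(\sigma\ut2^e)&\text{if }2^e<|\sigma|\le\ell_e[s],\\
0&\text{otherwise.}
\end{cases}
\]
Since $d_e[s](\sigma)=1$ for all $e\ge|\sigma|$, the value $d[s](\sigma)$ is a
rational that can be computed from $s$ and~$\sigma$. Each $d[s]$ is a
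supermartingale with value~$1$ on the empty word. Let $B[s]$ be the
lexicographically least sequence on all of whose prefixes $d[s]$ is at most~$1$.
It is computed bit by bit: append~$0$ if this keeps the value at most~$1$, and
append~$1$ otherwise. As $d[s]\le d[s+1]$, the sequences $B[s]$ are
lexicographically nondecreasing. Let $B$ be their limit and $z:=(0.B)_2$.

\medskip\noindent\emph{Verification.}
Suppose that $\varphi_e$ is a total martingale, and let $n>2^e$. For all large~$s$
we have $\ell_e[s]\ge n$ and $d[s](B\ut n)\le1$, whence
$\varphi_e(B\ut n)\le2^{e+1}\varphi_e(B\ut2^e)$. Every computable martingale
becomes some~$\varphi_e$ after adding~$1$, so $z$ is computably random, and in
particular irrational.

The rationals $z_s:=(0.B[s]\ut2^s)_2$ are nondecreasing and converge to~$z$, so
deleting repetitions turns them into a left-approximation. On the words of length
at most~$2^k$, the function $d_e[s]$ never changes if $e\ge k$. If $e<k$, it
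changes there only when $\ell_e[s]$ first reaches or passes one of
$2^{e+1},\dots,2^k$. Hence $B[s]\ut2^k$ changes at most $k^2$ times. Allowing one
further interval for each of $z_0,\dots,z_{k-1}$, we can cover all the~$z_s$ by
$k^2+k+1$ intervals of length $2^{-2^k}$. If $z$ were not superspeedable,
Proposition~\ref{prop:cover} would give a $q>0$ with
\[
2^{-2^k}\ge q^{k^2+k+1}(z-z_0)
\]
for all~$k$, which is false for large~$k$.
\end{proof}

The Schnorr random number of~\cite{HJMS24} is also shown there not to be partial
computably random. The same holds for~$z$. Indeed, $B\ut n$ can be computed from
$n$ and the number of changes of $B[s]\ut n$, which is at most
$\lceil\log_2n\rceil^2$, so it has Kolmogorov complexity $O(\log n)$. By a theorem
of Merkle~\cite{Mer08}, no sequence whose prefixes obey such a bound is partial
computably random.

\section{Future research}

The final section of~\cite{HJMS24} asks which randomness notions weaker than
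Martin-L\"of randomness are compatible with fast approximations.
Theorem~\ref{thm:random} answers this for computable randomness and
superspeedability. By the preceding remark, the same construction cannot reach
partial computable randomness, and we do not know whether a partial computably
random number can be superspeedable.

The same article asks whether a left-computable Schnorr random number that is not
Martin-L\"of random can fail to be speedable, and whether it can be speedable
without being superspeedable. Our arguments do not decide these two questions.

\end{document}
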